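\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The oscillating Euler characteristic of the graph complex]{On the oscillating Euler characteristic of the commutative graph complex and the degrees of its homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the oscillating part of the Euler characteristic of Kontsevich's commutative graph complexes to all orders, for ranks of both parities. The expansion sharpens Borinsky's asymptotic formula in even rank and shows that his formula in odd rank is false as an asymptotic equivalence. We prove the super-exponential lower bound on the homology that was deduced from it, for all odd ranks up to $X$ with $\bigO(\log\log X)$ exceptions. We also show that in even rank almost all of the homology lies at a linear distance from the bottom degree.
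\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's \emph{commutative graph complexes} $\GC_+^g$ and $\GC_-^g$ are spanned over $\Q$ by connected graphs with first Betti number, or \emph{rank}, $g\ge2$ and with all vertices of degree at least three \cite{Ko}. In the \emph{even} complex $\GC_+^g$, a graph is oriented by an ordering of its edges. In the \emph{odd} complex $\GC_-^g$, one orients its first homology as well. The differential contracts edges. As in \cite{Bo}, the Euler characteristic $\chi(\GC_+^g)$ refers to the grading by edges and $\chi(\GC_-^g)$ to the grading by vertices.

Borinsky found a generating function for these numbers. His main theorem \cite[Thm.~1.1]{Bo} asserts that $\chi(\GC_+^g)\sim(-1)^{g/2}\sqrt{8\pi/g^3}\,(g/(2\pi e))^g$ for even $g\to\infty$, and that $\chi(\GC_+^g)/S_g\to1$ for odd $g\to\infty$, where
\begin{equation}\label{eq:S}
S_g\;=\;\frac{\sqrt2}{g}\,\cos\Bigl(\sqrt{\tfrac{\pi g}{4}}-\tfrac{\pi g}{4}-\tfrac{\pi}{8}\Bigr)\,e^{\sqrt{\pi g/4}}\,\Bigl(\frac{g}{2\pi e}\Bigr)^{g/2}.
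\end{equation}
Our first result replaces the two cases by one expansion. Let $B_g$ be the $g$-th Bernoulli number, which is zero for odd $g\geq3$, and put
\begin{equation}\label{eq:xA}
x\;=\;\sqrt{\frac{\pi(2g-3)}{8}}\,,\qquad
A_g\;=\;\frac{\Gamma(\frac{g-1}{2})\,e^{x}}{2\pi^{(g+1)/2}}\;\sim\;\frac{\sqrt2}{g}\,e^{\sqrt{\pi g/4}}\,\Bigl(\frac{g}{2\pi e}\Bigr)^{g/2}.
\end{equation}

\begin{theorem}\label{thm:expansion}
There are real numbers $\alpha_j,\gamma_j$, $j\geq 1$, such that for every $K\ge1$, as $g\to\infty$,
\[
\chi(\GC_\pm^g)=\mp\frac{B_g}{g(g-1)}\pm A_g\Biggl(\exp\biggl(\sum_{j=1}^{K-1}\frac{\alpha_j}{x^j}\biggr)\cos\biggl(x-\frac{\pi g}{4}-\frac\pi8+\sum_{j=1}^{K-1}\frac{\gamma_j}{x^j}\biggr)+\bigO(x^{-K})\Biggr).
\]
They are given by the recursion in Section~\ref{sec:asymp}. The first ones are
\[
\alpha_1=-\frac{\pi^2}{192},\qquad \alpha_2=0,\qquad \gamma_1=\frac{\pi^2}{192},\qquad \gamma_2=-\frac{\pi^2}{128}.
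\]
\end{theorem}

For even $g$, the Bernoulli term yields Borinsky's formula, and the theorem determines the remainder to all orders. Proposition~\ref{prop:closed} gives a closed form whose error is exponentially small compared with $A_g$.

For odd $g$, the theorem implies $\chi(\GC_+^g)=S_g+\bigO(A_g/\sqrt g)$. The cosine in \eqref{eq:S} is of size $1/\sqrt g$ infinitely often, and for such $g$ the corrections to its phase affect the leading order.

\begin{theorem}\label{thm:false}
Every real number is a limit point of $\chi(\GC_+^g)/S_g$ as $g\to\infty$ through odd integers. In particular, the ratio does not tend to $1$, and $\chi(\GC_+^g)$ and $S_g$ have opposite signs for infinitely many odd $g$.
\end{theorem}

So the odd case of \cite[Thm.~1.1]{Bo} does not hold as stated. The problem arises in the proof of \cite[Prop.~9.4]{Bo}. There, a complex number is determined up to a factor $1+\bigO(g^{-1/4})$, and the same relative accuracy is then claimed for its real part. The generating function and the even rank results of \cite{Bo} are not affected.

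\subsection{Lower bounds in odd rank}
For every positive $C<(2\pi e)^{-1}$ and all large $g$, \cite[Thms.~1.2 and 1.4]{Bo} state that $\dim H(\GC_\pm^g)$ exceeds $(Cg)^g$ if $g$ is even and $(Cg)^{g/2}$ if $g$ is odd. The argument for odd $g$ uses the irrationality measure of $\pi$ to bound $|S_g|$ from below. By Theorem~\ref{thm:false}, this bound does not transfer to the Euler characteristic. Once the error term is taken into account, the argument misses on the order of $X^{3/4}$ of the odd ranks up to $X$. We reduce the number of missing ranks to $\bigO(\log\log X)$.

\begin{theorem}\label{thm:lower}
There are a constant $K$ and a set $E$ of odd integers, of which only $\bigO(\log\log X)$ are smaller than $X$, such that for all odd $g\geq 3$ outside $E$,
\[
\dim H(\GC_\pm^g)\;\ge\;|\chi(\GC_\pm^g)|\;>\;g^{-K}A_g\;>\;\Bigl(\frac{g}{2\pi e}\Bigr)^{g/2}.
\]
\end{theorem}

The set $E$ consists of integers that lie extremely close to a zero of the full expansion in Theorem~\ref{thm:expansion}. We count them with the determinant method of Bombieri and Pila \cite{BP}. The closest precedent we know is Wilkie's $\log\log$ bound for integer points on transcendental curves that are analytic at infinity \cite{Wi}. Here we have only a formal series and points that are only near it. A transcendence measure for $\pi$ takes the place of the transcendence of the curve.

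\subsection{The degrees of the classes}
Let $b_k^\pm(g)$ be the dimension of the homology of $\GC_\pm^g$ in the degree spanned by graphs with $k$ edges. It vanishes for $k>3g-3$. In the even complex it also vanishes for $k<2g$ \cite{Wil}. Apart from parity, the Euler characteristic does not say where in this range the classes lie. We combine it with an upper bound that comes from counting words in a complex of Turchin \cite{Tu}. Naef and Willwacher recently used the same complex to compute the bottom degree of $H(\GC_-^g)$ \cite{NW}.

Write $\Sur(g,j)$ for the number of surjections $\{1,\dots,g\}\to\{1,\dots,j\}$, which is zero for $j\le0$.

\begin{theorem}\label{thm:degrees}
For all $g\ge2$ and all $k$, we have $b_k^\pm(g)\le\Sur(g,k-2g+2)$. Consequently, $\dim H(\GC_\pm^g)\le g!/(\log2)^g$. Moreover, for each positive $C<(2\pi e)^{-1}$:
\begin{enumerate}
\item If $g$ is large and even, then $b_k^\pm(g)>(Cg)^g$ for some $k>(2+C)g$. The degrees $k\le(2+C)g$ carry an exponentially small fraction of $\dim H(\GC_\pm^g)$.
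\item If $g\notin E$ is large and odd, then $b_k^\pm(g)>(Cg)^{g/2}$ for some $k>2g+\sqrt{Cg}$.
\end{enumerate}
\end{theorem}

\subsection{Consequences for the moduli space of curves}
By a theorem of Chan, Galatius, and Payne, $\dim\Gr^W_{6g-6}H^j(\M_g;\Q)=b^+_{6g-6-j}(g)$ \cite[Thms.~1.2 and 1.3]{CGP}. Theorems~\ref{thm:expansion}--\ref{thm:lower} therefore hold for the top weight cohomology of $\M_g$, and Theorem~\ref{thm:degrees} gives the following statement.

\begin{corollary}
For $d\ge0$, we have $\dim\Gr^W_{6g-6}H^{4g-6-d}(\M_g;\Q)\le(d+2)^g$. For each positive $C<(2\pi e)^{-1}$ and all large even $g$, there is a degree $j<(4-C)g$ in which the top weight cohomology of $\M_g$ has dimension greater than $(Cg)^g$.
\end{corollary}

\subsection{What is not proved here}
One would like to know that $\log\dim H(\GC_\pm^g)=g\log g+\bigO(g)$ for all $g$. The results above give this for even $g$, and they give the upper bound for odd $g$. We have not been able to prove or disprove the lower bound for odd $g$. The Euler characteristic is too small to detect that many classes. The spectral sequence of \cite{KWZ} does not transfer them from even rank either, because it only pairs ranks of equal parity \cite{TZ}.

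We also do not know whether $E$ can be taken to be finite. As far as we can tell, the odd case of \cite[Thm.~1.2]{Bo} remains open for the ranks in $E$.

\subsection{Outline}
Section~\ref{sec:genfun} reduces the generating function of \cite{Bo} to a single integral. Section~\ref{sec:asymp} expands this integral and proves Theorem~\ref{thm:expansion}. In Section~\ref{sec:zeros}, we locate the zeros of the expansion and prove Theorem~\ref{thm:false}. Section~\ref{sec:dioph} contains the diophantine argument for Theorem~\ref{thm:lower}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:degrees}.

\section{From the generating function to an integral}\label{sec:genfun}

Let $\mu$ be the M\"obius function. Put $M_k(z)=\frac1k\sum_{d|k}\mu(d)z^{k/d}$, $L_k(z)=\log(kM_k(z)/z^k)$, and $\beta_p=B_{p+1}/(p(p+1))$. Define series in $1/z$ by
\begin{equation}\label{eq:Psi}
\Psi_k^\pm\;=\;\pm\Bigl((1-L_k)M_k-\frac{z^k}{k}+\frac{1+(-1)^k}{4k}\Bigr)-\frac{L_k}{2}\;\mp\;\sum_{p\ge1}\frac{\beta_p}{M_k^{\,p}}\,.
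\end{equation}
The only result of \cite{Bo} that our proofs use is its Theorem~1.5. It states that $\Psi_k^\pm\in z^{-\lceil k/6\rceil}\Q[[1/z]]$ and
\begin{equation}\label{eq:genfun}
\sum_{g\ge2}\chi(\GC_\pm^g)\,z^{1-g}\;=\;\sum_{k,\ell\ge1}\frac{\mu(\ell)}{\ell}\,\Psi_k^\pm(z^\ell)\,.
\end{equation}

For $\nu>0$, consider the entire function
\begin{equation}\label{eq:Y}
Y_\nu(t)\;=\;\frac{1}{\Gamma(\nu)}\int_0^\infty v^{\nu-1}e^{-v+2t\sqrt v}\,\dd v\;=\;\sum_{j\ge0}\frac{\Gamma(\nu+j/2)}{\Gamma(\nu)}\,\frac{(2t)^j}{j!}\,.
\end{equation}
Up to elementary factors, it is a parabolic cylinder function. For integer $\nu$, the same integral appears in \cite[Lemma~9.6]{Bo}. From now on, $\nu=(g-1)/2$ and $\tau=\frac{\sqrt\pi}{2}e^{-i\pi/4}$.

\begin{proposition}\label{prop:closed}
As $g\to\infty$,
\[
\chi(\GC_\pm^g)=\mp\frac{B_g}{g(g-1)}\pm\frac{\Gamma(\nu)}{2\pi^{\nu+1}}\Bigl(\Re\bigl[e^{i\pi(g+1)/4}\bigl(Y_\nu(\tau)-(-1)^gY_\nu(-\tau)\bigr)\bigr]+\bigO\bigl(2^{-\nu}\,Y_\nu(\sqrt{\pi/2})\bigr)\Bigr).
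\]
\end{proposition}

Euler's formula for the even zeta values can be written as
\begin{equation}\label{eq:beta}
\beta_p\;=\;-2\cos\Bigl(\frac{\pi(p+1)}{2}\Bigr)\,\frac{(p-1)!\,\zeta(p+1)}{(2\pi)^{p+1}}\qquad(p\ge1).
\end{equation}
Let $n=g-1$, and let $\xi_n$ be the coefficient of $z^{-n}$ in $\sum_p\beta_pM_2^{-p}$. The next lemma is a variant of \cite[Prop.~9.2]{Bo}. We include a short proof.

\begin{lemma}\label{lem:reduce}
We have $\chi(\GC_\pm^g)=\mp\beta_n\mp\xi_n+\bigO\bigl(\Gamma(\nu)(2\pi)^{-\nu}\bigr)$.
\end{lemma}

\begin{proof}
Put $u=1/z$ and write $kM_k=u^{-k}(1+\rho_k(u))$. For $|u|\le\frac14$,
\[
|\rho_k(u)|\;\le\;(k-1)|u|^{k/2}\;\le\;\tfrac12 .
\]
Only the at most $6n^2$ pairs with $k\le6n$ and $\ell\mid n$ contribute to the coefficient of $u^n$ in \eqref{eq:genfun}.

The part of \eqref{eq:Psi} without Bernoulli numbers is holomorphic for $0<|u|\le\frac14$ and is $\bigO(4^k)$ on $|u|=\frac14$. By Cauchy's estimate, its total contribution is $\bigO(n^24^{7n})$.

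On the same disc, $|M_k^{-1}|\le2k4^{-k}\le1$. Hence the coefficient of $u^{n/\ell}$ in $M_k^{-p}$ has modulus at most $4^n$. It vanishes unless $pk\ell\le n$. Since $|\beta_p|\le(p-1)!$, the pairs with $k\ell\ge3$ contribute $\bigO(n^34^n\lfloor n/3\rfloor!)$. Both error terms are $\bigO(\Gamma(\nu)(2\pi)^{-\nu})$, because $\nu=n/2$.

The pairs $(k,\ell)=(1,1)$ and $(2,1)$ give $\mp\beta_n$ and $\mp\xi_n$. The pair $(1,2)$ occurs only for even $n$. It gives $\pm\beta_\nu/2$, which is $\bigO(\Gamma(\nu)(2\pi)^{-\nu})$ by \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
We have $M_2^{-p}=2^pz^{-2p}\sum_{j\ge0}\binom{p+j-1}{j}z^{-j}$. Together with \eqref{eq:beta}, this gives
\[
-\xi_n\;=\;\sum_{\substack{p\ge1,\ j\ge0\\2p+j=n}}\zeta(p+1)\,\frac{\cos(\pi(p+1)/2)}{\pi^{p+1}}\,\frac{\Gamma(p+j)}{j!}\,.
\]
Substituting $p=\nu-j/2$ turns this into
\[
-\xi_n\;=\;\frac{\Gamma(\nu)}{\pi^{\nu+1}}\sum_{\substack{0\le j\le n-2\\ j\equiv n\ (2)}}\zeta(p+1)\,\Re\bigl[e^{i\pi(g+1)/4}(2\tau)^j\bigr]\,\frac{\Gamma(\nu+j/2)}{\Gamma(\nu)\,j!}\,.
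\]
Now replace $\zeta(p+1)$ by $1$ and extend the sum to all $j\ge0$ with $j\equiv n\pmod 2$. By \eqref{eq:Y}, the new sum is the real part of $\frac12e^{i\pi(g+1)/4}(Y_\nu(\tau)+(-1)^nY_\nu(-\tau))$.

For $p\ge1$ we have $\zeta(p+1)-1\le2^{1-p}$, and for $p\le0$ we have $1\le2^{1-p}$. So the weight of the $j$-th term has changed by at most $2^{1-\nu}2^{j/2}$. As $\sqrt2\,|\tau|=\sqrt{\pi/2}$, the sum has changed by at most $2^{1-\nu}Y_\nu(\sqrt{\pi/2})$. The error in Lemma~\ref{lem:reduce} is absorbed because $Y_\nu(\sqrt{\pi/2})\ge1$.
\end{proof}

\section{Asymptotic expansion of the integral}\label{sec:asymp}

Define polynomials $a_j,c_j\in\Q[t]$ by $a_0=1$ and
\begin{equation}\label{eq:rec}
2a_{j+1}'=t^2a_j-a_j'',\qquad a_{j+1}(0)=0,\qquad \sum_{j\ge1}c_j\varepsilon^j=\log\sum_{j\ge0}a_j\varepsilon^j .
\end{equation}
For instance, $a_1=t^3/6$ and $a_2=t^6/72-t^2/4$, so that $c_1=t^3/6$ and $c_2=-t^2/4$. The real numbers in Theorem~\ref{thm:expansion} are defined by
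\[
\alpha_j-i\gamma_j\;=\;(\pi/8)^{j/2}\,c_j(\tau)\,.
\]
Since $\tau=\sqrt{\pi/8}\,(1-i)$, the first values are as stated there.

Expansions of the following type are classical (see \cite{Ol}). We prove the one we need.

\begin{lemma}\label{lem:Y}
Let $\lambda=\sqrt{4\nu-1}$. For every $K\geq 1$, uniformly for $t$ in compact subsets of $\C$,
\[
Y_\nu(t)\;=\;e^{\lambda t+t^2/2}\biggl(\,\sum_{j=0}^{K-1}a_j(t)\lambda^{-j}+\bigO(\lambda^{-K})\biggr)\qquad\text{as }\nu\to\infty .
\]
\end{lemma}

\begin{proof}
The substitution $v=(\lambda/2+y)^2$ and the normalization $Y_\nu(0)=1$ give $Y_\nu(t)=e^{\lambda t}I(t)/I(0)$, where
\[
I(t)=\int_{-\lambda/2}^\infty e^{f(y)+2ty}\,\dd y,\qquad f(y)=\frac{\lambda^2-1}{2}\log\Bigl(1+\frac{2y}{\lambda}\Bigr)-\lambda y-y^2 .
\]
From $\log(1+a)\le a$ we get $f(y)\le-y^2-y/\lambda$. So the range $|y|>\lambda^{1/4}$ contributes $\bigO(e^{-\sqrt\lambda/2})$ to $I(t)$.

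As a function of $\varepsilon=1/\lambda$, the expression $f(y)+2y^2$ is holomorphic in the disc $|\varepsilon|\le\frac14(1+|y|)^{-3}$, with a bound independent of $y$. It vanishes at $\varepsilon=0$, and its Taylor coefficients are polynomials in $y$. By Cauchy's estimate, for large $\lambda$ and $|y|\le\lambda^{1/4}$,
\[
e^{f(y)}\;=\;e^{-2y^2}\biggl(\,\sum_{j=0}^{K-1}q_j(y)\lambda^{-j}+\bigO\bigl((1+|y|)^{3K}\lambda^{-K}\bigr)\biggr)
\]
with polynomials $q_j$ and $q_0=1$. Each integral $\int_\R q_j(y)e^{-2y^2+2ty}\,\dd y$ is $e^{t^2/2}$ times a polynomial in $t$. Hence $w(t)=e^{-\lambda t-t^2/2}Y_\nu(t)$ has an asymptotic expansion $\sum_j\tilde a_j(t)\lambda^{-j}$ with polynomial coefficients and $\tilde a_0=1$. The expansion is locally uniform in $t\in\C$, so it can be differentiated term by term.

Integrating $\frac{\dd}{\dd v}\bigl(v^\nu e^{-v+2t\sqrt v}\bigr)$ over $(0,\infty)$ shows that $Y_\nu''=2tY_\nu'+4\nu Y_\nu$. This is equivalent to $w''+2\lambda w'=t^2w$. Together with $w(0)=1$, it forces the $\tilde a_j$ to satisfy \eqref{eq:rec}, so $\tilde a_j=a_j$.
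\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
We have $\lambda=\sqrt{2g-3}$, and therefore $x=\lambda\sqrt{\pi/8}$, $\lambda\tau=(1-i)x$, and $\tau^2/2=-i\pi/8$. Lemma~\ref{lem:Y} gives
\[
e^{i\pi(g+1)/4}\,Y_\nu(\tau)\;=\;\exp\biggl(x-i\Bigl(x-\frac{\pi g}{4}-\frac\pi8\Bigr)+\sum_{j=1}^{K-1}\frac{\alpha_j-i\gamma_j}{x^j}\biggr)\bigl(1+\bigO(x^{-K})\bigr).
\]
It also gives $Y_\nu(-\tau)=\bigO(e^{-x})$ and $Y_\nu(\sqrt{\pi/2})=\bigO(e^{\sqrt{\pi g}})$. Insert these three estimates into Proposition~\ref{prop:closed}. The equivalent of $A_g$ in \eqref{eq:xA} follows from Stirling's formula.
\end{proof}

\section{The zeros of the oscillating term}\label{sec:zeros}

Throughout this section, $g$ is odd. Choose an integer $m=m(g)$ with
\[
m\equiv2g+5\pmod 8\qquad\text{and}\qquad|m-8x/\pi|\le4 .
\]
Then $m\sim4\sqrt{g/\pi}$. With $\epsilon_g=(-1)^{(m-2g+3)/8}$, we have for all real $w$,
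\begin{equation}\label{eq:sin}
\cos\Bigl(w-\frac{\pi g}{4}-\frac\pi8\Bigr)\;=\;\epsilon_g\sin\Bigl(w-\frac{\pi m}{8}\Bigr).
\end{equation}

Let $\psi(w)=w+\bigO(1/w)$ be the compositional inverse of the formal series $\varphi(x)=x+\sum_{j\geq 1}\gamma_jx^{-j}$. Then $\psi(w)^2=w^2-2\gamma_1-2\gamma_2/w+\cdots$. Since $g=\frac32+\frac4\pi x^2$, the zeros of the expansion in Theorem~\ref{thm:expansion} are described by the formal Laurent series
\begin{equation}\label{eq:G}
G(m)\;=\;\frac32+\frac4\pi\,\psi\Bigl(\frac{\pi m}{8}\Bigr)^2\;=\;\frac{\pi m^2}{16}+\kappa+\frac1{2m}+\cdots,\qquad\kappa=\frac32-\frac{\pi}{24}\,.
\end{equation}
For any $F\in\R((1/m))$, we write $F_K$ for the Laurent polynomial formed by the terms of $F$ with exponent greater than $-K$.

\begin{proposition}\label{prop:zeros}
Fix $K\ge1$. As $g\to\infty$ through odd integers,
\[
\chi(\GC_\pm^g)\;=\;\pm\,\epsilon_gA_g\bigl((1+o(1))\sin\theta_g+\bigO(m^{-K})\bigr),
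\]
where $|\theta_g|\le\frac\pi2+o(1)$ and $\theta_g=(1+o(1))\,\bigl(g-G_K(m)\bigr)/m+\bigO(m^{-K})$.
\end{proposition}

\begin{proof}
Put $\theta_g=\varphi_K(x)-\pi m/8$, where $\varphi_K(x)=x+\sum_{j<K}\gamma_jx^{-j}$. The first formula follows from Theorem~\ref{thm:expansion} and \eqref{eq:sin}. The bound on $|\theta_g|$ follows from the choice of $m$.

The function $\varphi_K$ has an inverse near infinity, whose convergent Laurent expansion agrees with $\psi$ in all exponents greater than $-K$. Let $x_m$ be the value of this inverse at $\pi m/8$. Then $\frac32+\frac4\pi x_m^2=G_K(m)+\bigO(m^{1-K})$. Since $\varphi_K'\to1$ and $x+x_m\sim\pi m/4$, we obtain
\[
\theta_g=(1+o(1))\,\frac{x^2-x_m^2}{x+x_m}=(1+o(1))\,\frac{g-G_K(m)+\bigO(m^{1-K})}{m}\,.\qedhere
\]
\end{proof}

The cosine in \eqref{eq:S} has its zeros at $\pi m^2/16$. Those described by \eqref{eq:G} are displaced by $\kappa=1.369\ldots$ in the limit, and integers can fall in between.

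\begin{proof}[Proof of Theorem~\ref{thm:false}]
Fix a real number $y\ne0$. By Weyl's theorem \cite{We}, the sequence $\pi(8j+7)^2/64$ is dense modulo $1$. So there is a sequence of pairs $(g,m)$ tending to infinity with
\[
g\equiv1\pmod4,\qquad m\equiv7\pmod 8,\qquad g-\frac{\pi m^2}{16}\longrightarrow y .
\]
For these pairs, $8x/\pi-m\to0$, so $m=m(g)$ eventually. Proposition~\ref{prop:zeros} with $K=2$ gives
\[
\frac{m\,\chi(\GC_+^g)}{\epsilon_gA_g}\;\longrightarrow\;y-\kappa .
\]
On the other hand, $\sqrt{\pi g/4}-\pi m/8\sim y/m$. By \eqref{eq:xA} and \eqref{eq:sin}, this gives $mS_g/(\epsilon_gA_g)\to y$. Hence $\chi(\GC_+^g)/S_g\to1-\kappa/y$. This limit takes every real value other than $1$, and the set of limit points is closed.
\end{proof}

\section{Integer points near a formal Laurent series}\label{sec:dioph}

By Proposition~\ref{prop:zeros}, the Euler characteristic can be abnormally small only if $G(m)$ is very close to an integer. The following proposition shows that this is rare.

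\begin{proposition}\label{prop:det}
Let $G\in\R((1/m))$ have leading term $\pi m^2/16$. There is an integer $K\geq 10$ such that, for all large $N$, at most eleven pairs of integers $(g,m)$ satisfy
\begin{equation}\label{eq:near}
N\le m\le N^{4/3}\qquad\text{and}\qquad|g-G_K(m)|\le m^{1-K}.
\end{equation}
\end{proposition}

We first derive Theorem~\ref{thm:lower} from it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply the proposition to the series \eqref{eq:G}. Let $E$ be the set of odd $g$ such that $|g-G_K(m)|\le m^{1-K}$ for $m=m(g)$. The range $m=\bigO(\sqrt X)$ is covered by a bounded interval and $\bigO(\log\log X)$ intervals $[N,N^{4/3}]$ with $N$ large. So $E$ has $\bigO(\log\log X)$ elements below $X$.

If $g\notin E$ is large, then $|g-G_{K+1}(m)|\ge\frac12m^{1-K}$. Proposition~\ref{prop:zeros}, applied with $K+1$, shows that $|\chi(\GC_\pm^g)|$ is at least a positive constant times $m^{-K}A_g$. This exceeds $g^{-K}A_g$ for large $g$. The last inequality of the theorem holds for large $g$ by \eqref{eq:xA}. Finally, we add the finitely many remaining odd $g$ to $E$.
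\end{proof}

The proof of Proposition~\ref{prop:det} has two ingredients. The first is Mahler's transcendence measure for $\pi$ \cite{Ma32,Ma53}, which we need only in degree two. It provides a constant $\omega>0$ such that
\begin{equation}\label{eq:mahler}
|P(\pi)|\;\ge\;H^{-\omega}
\end{equation}
whenever $H\ge2$ and $P$ is a nonzero integer polynomial of degree at most two whose coefficients are bounded by $H$. The second is a lower bound for a determinant.

\begin{lemma}\label{lem:schur}
Let $h_1,\dots,h_r$ be real polynomials with $h_s(u)=u^{d_s}+\bigO(u^{d_s+1})$, where $0\le d_1<\dots<d_r$. If $N$ is large and $m_1<\dots<m_r$ are integers in $[N,N^{4/3}]$, then
\[
\bigl|\det\bigl(h_s(1/m_a)\bigr)_{a,s}\bigr|\;\ge\;\tfrac12N^{-L},\qquad L=2r^2+2\sum_sd_s .
\]
\end{lemma}

\begin{proof}
Put $u_a=1/m_a$. By the Cauchy--Binet formula, the determinant is a fixed finite linear combination of the determinants $\det(u_a^{n_s})$ with $n_1<\dots<n_r$. Only tuples with $n_s\ge d_s$ for all $s$ occur, and the tuple $n=d$ has coefficient $1$.

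Up to sign, $\det(u_a^{n_s})$ is the product of $V=\prod_{a<b}(u_a-u_b)$ and the Schur polynomial of the partition $\Lambda(n)=(n_r-r+1,\dots,n_2-1,n_1)$. A Schur polynomial has nonnegative coefficients. For $u_1>\dots>u_r>0$, its largest monomial is $u^{\Lambda(n)}$, which has coefficient $1$. If $n\ne d$ occurs, then $u^{\Lambda(n)}\le u^{\Lambda(d)}/N$. So for large $N$, the determinant has modulus at least $\frac12Vu^{\Lambda(d)}$. The claim follows from $u_a\ge N^{-4/3}$ and $u_a-u_b\ge N^{-8/3}$ for $a<b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $\mathcal I$ be the set of the twelve pairs $(i,j)$ of nonnegative integers with $i+2j\le5$. The series $m^iG^j$, $(i,j)\in\mathcal I$, span a real vector space of some dimension $r\le12$. By Gaussian elimination, it has a basis $F^1,\dots,F^r$ in which $F^s$ has leading term $m^{e_s}$ and $5\ge e_1>\dots>e_r$. In particular, $e_s\le6-s$. Let $T$ be the $12\times r$ matrix of rank $r$ with
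\[
m^iG^j\;=\;\sum_sT_{(i,j),s}\,F^s .
\]
Put $d_s=5-e_s$ and let $L$ be as in Lemma~\ref{lem:schur}. None of these data depends on $K$. Fix an integer
\[
K\;>\;78+L+74\,\omega .
\]
Then $K>-e_r$, so each $F^s_K$ has leading term $m^{e_s}$. Implied constants below may depend on $G$ and $K$, but not on $N$.

Suppose that twelve pairs $(g_a,m_a)$ satisfy \eqref{eq:near}. For large $N$, the $m_a$ are distinct. The integer vectors $v_a=(m_a^ig_a^j)_{(i,j)\in\mathcal I}$ satisfy
\begin{equation}\label{eq:va}
v_a\;=\;T\,\bigl(F^s_K(m_a)\bigr)_{s\le r}+\bigO(m_a^{4-K}).
\end{equation}

\emph{Step 1: The points lie on an algebraic curve.}
Append columns to $T$ to obtain a fixed invertible matrix $\widetilde T$. By \eqref{eq:va} and $K\ge10$, the $s$-th entry of $\widetilde T^{-1}v_a$ is $\bigO(m_a^{6-s})$ for each $s=1,\dots,12$. The positive exponents $6-s$ sum to $15$, and the negative ones sum to $-21$. Therefore,
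\[
\det(v_1,\dots,v_{12})\;=\;\bigO\bigl(N^{\frac43\cdot15-21}\bigr)\;=\;\bigO(N^{-1}).
\]
This determinant is an integer, so it vanishes for large $N$. The entries of the $v_a$ are $\bigO(N^{20/3})$. By Cramer's rule, there is a nonzero integer vector $p=(p_{ij})$ that is orthogonal to all $v_a$ and whose entries are zero or, up to sign, minors of size at most $11$. For large $N$, this gives $|p_{ij}|\le N^{74}$.

\emph{Step 2: The equation of the curve is not too small on $G$.}
Write $\sum p_{ij}m^iG^j=\sum_s\eta_sF^s$, so that $\eta=T^{\mathsf t}p$. Let $w$ be the largest value of $i+2j$ with $p_{ij}\ne0$. The coefficient of $m^w$ in this series is
\[
\sum_{i+2j=w}p_{ij}\,(\pi/16)^j\;=\;P(\pi)/256 .
\]
Here $P$ is a nonzero integer polynomial of degree at most two, with coefficients bounded by $256N^{74}$. The same coefficient is $\bigO(\max_s|\eta_s|)$. By \eqref{eq:mahler},
\begin{equation}\label{eq:big}
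N^{-74\omega}\;=\;\bigO\bigl(\max_s|\eta_s|\bigr).
\end{equation}

\emph{Step 3: The contradiction.}
Pairing \eqref{eq:va} with $p$ gives $\sum_s\eta_sF^s_K(m_a)=\bigO(N^{78-K})$ for all $a$. The functions $h_s(u)=u^5F_K^s(1/u)$ are polynomials as in Lemma~\ref{lem:schur}, and
\[
\sum_s\eta_s\,h_s(1/m_a)\;=\;\bigO(N^{78-K})\qquad(a=1,\dots,r).
\]
The matrix of this linear system has bounded entries. Cramer's rule and Lemma~\ref{lem:schur} yield $\max_s|\eta_s|=\bigO(N^{78+L-K})$. By the choice of $K$, this contradicts \eqref{eq:big} for large $N$.
\end{proof}

\section{Upper bounds for the Betti numbers}\label{sec:upper}

Let $\mathfrak p_r$ be the Drinfeld--Kohno Lie algebra on $r$ strands. Its generators $t_{ij}$ have weight one. They have even degree for $\GC_+$ and odd degree for $\GC_-$. Let $\bar{\mathfrak p}_r^{(g)}$ be the weight $g$ part of the intersection of the kernels of the $r$ maps $\mathfrak p_r\to\mathfrak p_{r-1}$ that forget a strand. We use two published results, both of which hold for either parity.

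\begin{enumerate}
\item[(a)] For $g\ge2$, the cohomology of $\GC_\pm^g$ injects into the cohomology of the complex of rank $g$ graphs with one hair. The map attaches a hair to a vertex in all possible ways, so it preserves the number of internal edges \cite[Thm.~1]{TW}.
\item[(b)] The cohomology of this one-hair complex is isomorphic to that of the normalized Harrison complex of the $\mathfrak p_r$ in weight $g$. Up to a sign twist, the arity $r$ term of the latter is $\operatorname{Hom}_{\mathbb S_r}(\mathrm{Lie}(r),\bar{\mathfrak p}_r^{(g)})$. Graphs with $k$ internal edges correspond to arity $r=k-2g+3$. See \cite[Prop.~9.5 and Thm.~10.1]{Tu} and \cite[Thm.~2.2 and \S5]{AT}.
\end{enumerate}
For the odd parity, both statements are collected in this form in \cite[\S3]{NW}.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
The $\mathbb S_r$-module $\mathrm{Lie}(r)$ is generated by one element. So (a) and (b) give $b_k^\pm(g)\le\dim\bar{\mathfrak p}_r^{(g)}$ with $r=k-2g+3$.

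The kernel of the map that forgets the last strand is the free graded Lie algebra on $t_{1r},\dots,t_{r-1,r}$. On this kernel, forgetting strand $i$ sets $t_{ir}$ to zero. Embedding the free Lie algebra into the tensor algebra therefore embeds $\bar{\mathfrak p}_r^{(g)}$ into the span of the words of length $g$ that use each of the $r-1$ letters. There are $\Sur(g,r-1)$ such words, which proves the first bound.

The numbers $\sigma_g=\frac1{g!}\sum_j\Sur(g,j)$, with $\sigma_0=1$, satisfy $\sigma_g=\sum_{i=1}^g\sigma_{g-i}/i!$. Since $\sum_{i\ge1}(\log2)^i/i!=1$, induction gives $\sigma_g\le(\log2)^{-g}$. This proves the bound on the total dimension.

Now choose $C'$ with $C<C'<(2\pi e)^{-1}$. Fewer than $g$ degrees carry homology, namely at most those with $2g-1\le k\le3g-3$. If $g$ is large and even, then $\dim H(\GC_\pm^g)>(C'g)^g$ by Theorem~\ref{thm:expansion} and \eqref{eq:beta}. On the other hand, $\Sur(g,j)\le j^g$ gives
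\[
\sum_{k\le(2+C)g}b_k^\pm(g)\;\le\;g\,(Cg+2)^g\;=\;\bigO\bigl(g\,(Cg)^g\bigr).
\]
So these degrees carry a fraction $\bigO(g(C/C')^g)$ of the homology. One of the remaining degrees has dimension at least $(C'g)^g/(2g)>(Cg)^g$. This proves (1).

If $g\notin E$ is large and odd, then $\dim H(\GC_\pm^g)>(C'g)^{g/2}$ by Theorem~\ref{thm:lower}. The degrees $k\le2g+\sqrt{Cg}$ contribute at most $g(\sqrt{Cg}+2)^g=(Cg)^{g/2}e^{\bigO(\sqrt g)}$. Statement (2) follows in the same way.
\end{proof}

\end{document}
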